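\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\fa{\mathfrak{a}}
\def\fl{\mathfrak{l}}
\def\fp{\mathfrak{p}}
\def\SL{\mathrm{SL}}
\def\val{\mathrm{val}}
\def\ve{\varepsilon}

\title[Individual cycle integrals and single closed geodesics]{Individual cycle integrals and equidistribution of single closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a real quadratic field. For almost all conductors $n$ in any interval $(x,x+x^\theta]$ with $1/2<\theta\le1$, and for almost all conductors $n=t^2+1$, we prove that \emph{every} closed geodesic of conductor $n$ equidistributes on its own, with no escape of mass. Hence all of Kaneko's values $\val(w)$ of conductor $n$ tend to $720$. This follows from an unconditional criterion that asks only for length at least a small power of the discriminant. The main ingredient is a theorem of Roth type: almost every element of a subgroup of $\mathbb{F}_p^\times$ of order at least $p^\delta$ has rational height $p^{1/2-o(1)}$. The exponent $1/2$ is optimal.
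\end{abstract}

\maketitle

\section{Introduction}

Let $j(\tau)=e^{-2\pi i\tau}+744+\cdots$ be the modular invariant. A real quadratic irrationality $w$ determines a closed geodesic on the modular surface, and Kaneko \cite{Kan09} proposed the mean $\val(w)$ of $j$ along this geodesic as the ``value'' of $j$ at $w$. The bounds $706.3248\ldots\le \mathrm{Re}(\val(w))\le 744$ that he predicted are proved in \cite{BI20,BHI25}. Inside this range the number $720$ is distinguished. It is the limit of the average of $\val$ over the classes of a fundamental discriminant $D\to\infty$ \cite{DFI12,Mas12}, which reflects Duke's theorem \cite{Duk88} that the \emph{union} of the geodesics of discriminant $D$ equidistributes. It is also the limit of $\val$ along almost all geodesics ordered by length \cite{Mat26}. Two questions remain:
\begin{enumerate}
\item[(I)] For which discriminants is \emph{every} value $\val(w)$ close to $720$?
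\item[(II)] When does a \emph{single} closed geodesic equidistribute?
\end{enumerate}

Conjectures in \cite{MV06,ELMV09} point to length $D^\delta$, for any $\delta>0$, as the natural range for (II). Subconvex bounds for $L$-functions reach length $D^{1/2-\delta_0}$ with a small $\delta_0$ (see \cite{HM06,Pop06}, and \cite{HY26} for recent bounds), and the Lindel\"of hypothesis would reach $D^{1/4+\delta}$. In a fixed field, Aka and Shapira \cite{AS18} treated sequences whose conductors involve finitely many primes. Aka \cite{Aka20} treated almost all integer multiples of a given $w$ under the generalized Riemann hypothesis (GRH), which by \cite{Kur03} makes the geodesics long enough for subconvexity to apply.

In this article we answer (I) and (II) in families where the geodesics are not known to be long. Let $K$ be a real quadratic field of discriminant $d$. We say that $w\in K\setminus\Q$ has \emph{conductor} $n$ if its discriminant is $dn^2$.

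\begin{theorem}\label{thm:main}
Fix $K$ and $1/2<\theta\le 1$, and let $\F_x$ be one of the two families
\[\{n\in\Z: x<n\le x+x^\theta\},\qquad \{t^2+1: t\in\Z,\ \sqrt x<t\le 2\sqrt x\}.\]
There are subsets $\mathcal G_x\subset\F_x$ with $|\mathcal G_x|\sim|\F_x|$ such that, as $x\to\infty$ and uniformly for all $w\in K$ with conductor in $\mathcal G_x$, the closed geodesic of $w$ equidistributes in $\SL(2,\R)/\SL(2,\Z)$ and $\val(w)\to720$.
\end{theorem}

For instance, $\val((t^2+1)\sqrt2)\to720$ along a set of integers $t$ of density one. For $\theta<1$, and for the second family, we do not see how to obtain Theorem \ref{thm:main} from GRH.\footnote{The preprint arXiv:2612.34504 reports that the Riemann hypothesis for Dedekind zeta functions has recently been proved. We have not checked this and do not use it. It would make \cite{Kur03} unconditional, and so give another route to the case $\theta=1$ of the first family.} When $t^2+1$ is nearly prime, the standard argument gives length only about $D^{1/8}$ for most $t$.

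The main difficulty is the cusp. Tightness is known for Hecke neighbours of measures of positive entropy \cite{AG26}, but a closed geodesic has entropy zero, and its neighbours can escape completely. We control the cusp through our second main result.

\begin{theorem}\label{thm:farey}
For all $\delta,\eta>0$ there is $c>0$ with the following property. If $p$ is prime and $H\le\mathbb F_p^\times$ has order at least $p^\delta$, then each coset of $H$ contains $O_{\delta,\eta}(|H|p^{-c})$ elements of the form $a/b$ with $0<|a|,|b|\le p^{1/2-\eta}$.
\end{theorem}

Every nonzero residue is a fraction of height at most $\sqrt p$, so the exponent is optimal. This problem was studied by Bourgain, Konyagin and Shparlinski \cite{BKS08,BKS12}. For small $\delta$, the earlier bounds known to us need the height to be a much smaller power of $p$.

Theorem \ref{thm:main} comes from a deterministic criterion, and Theorem \ref{thm:farey} extends to number fields and composite moduli; see Theorems \ref{thm:criterion} and \ref{thm:heights}. We do not settle (II) in general. In particular, for prime conductors our method controls only the high part of the cusp.

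Several ideas are borrowed. The proof of Theorem \ref{thm:farey} combines the concentration phenomenon behind Roth's theorem \cite{Rot55} with the determinant method of Bombieri--Pila and Heath-Brown \cite{BP89,HB02}. Lifting relations among small elements of a subgroup to characteristic zero goes back to Konyagin \cite{Kon92}, where the relations are linear. The passage from upper bounds at a small scale to equidistribution follows the philosophy of Linnik's method \cite{ELMV12}.

\subsection{Outline of the paper}
Section \ref{sec:geodesics} fixes notation and states the two general theorems. Section \ref{sec:formula} expresses $\val$ as the integral of a bounded function. Sections \ref{sec:heights} and \ref{sec:criterion} prove the general theorems, each in four steps, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. Three lemmas of a standard kind are proved in the appendix.

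\section{Closed geodesics and Kaneko's $\val$ function}\label{sec:geodesics}

Let $X$ be the space of unimodular lattices in $\R^2$, with Haar probability measure $\mu_X$ and geodesic flow $a_s=\mathrm{diag}(e^{-s/2},e^{s/2})$. For $x\in X$ let $Y(x)$ be the inverse square of the length of a shortest nonzero vector. It is the imaginary part of the corresponding point of the standard fundamental domain.

Let $\OO$ be the ring of integers of $K$, put $\OO_n=\Z+n\OO$, and let $\ve>1$ generate the totally positive units. Define
\[u(n):=\min\{k\ge1:\ve^k\in\OO_n\}.\]
Then $u(n)$ is the least common multiple of the $u(p^e)$ with $p^e\,\|\,n$, and $u(p^e)$ divides $p^{e-1}(p-(\frac dp))$. If $u(p)=k$, then $p$ divides the integer $(\ve^k-\ve^{-k})/\sqrt d$, which has $O(k)$ prime factors. Hence
\begin{equation}\label{eq:smallorder}
\#\{p:u(p)\le z\}\ll z^2 .
\end{equation}

Embed $K$ in $\R^2$ by $z\mapsto(z,z')$, where $z'$ is the conjugate of $z$. For $w$ of conductor $n$, put $\Lambda_w=\Z+\Z w$ if $w<w'$, and $\Lambda_w=\sqrt d\,(\Z+\Z w)$ otherwise. The multiplier ring of $\Lambda_w$ is $\OO_n$. After rescaling to covolume one, $\Lambda_w$ has a closed $a_s$-orbit of length
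\[L(n)=2u(n)\log\ve,\]
which projects to the geodesic joining $w$ and $w'$. Let $\mu_w$ be the invariant probability measure on this orbit. \emph{Equidistribution} means that $\mu_w\to\mu_X$ weakly. For a weakly holomorphic modular function $f$, let $\val_f(w)$ be the mean of $f$ along the closed geodesic with respect to arc length, so that $\val=\val_j$.

\begin{theorem}\label{thm:criterion}
Let $w$ run through a sequence in $K\setminus\Q$ whose conductors $n$ tend to infinity. Assume the following.
\begin{enumerate}
\item[(A)] For every $\eta>0$ there is $\delta>0$ such that, for large $n$ in the sequence, the product of the $p^e\,\|\,n$ with $u(p)<n^\delta$ is at most $n^\eta$.
\item[(B)] For every $k$ there is $\sigma>0$ such that each large $n$ in the sequence has $k$ distinct prime factors $p$ that lie in one interval $(y,y^2]$ with $y\ge n^\sigma$ and satisfy $u(n)\ge p^{0.61}u(n/p)$.
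\end{enumerate}
Then $\mu_w\to\mu_X$, and $\val_f(w)$ tends to the constant term of $fE_2$ for every weakly holomorphic modular function $f$.
\end{theorem}

Here $E_2=1-24e^{2\pi i\tau}-\cdots$, so the limit for $f=j$ is $744-24=720$. The hypotheses force no more than $L(n)\gg n^\delta$ for some $\delta>0$, and the primes in (B) may make up an arbitrarily small power of $n$.

Theorem \ref{thm:farey} is the case of $\Q$ and a prime modulus in the next result.

\begin{theorem}\label{thm:heights}
Let $K$ be any number field, with ring of integers $\OO$, and let $\delta,\eta>0$. There is $c>0$ with the following property. Let $q\ge2$ be an integer, let $g,\xi\in(\OO/q\OO)^\times$, and suppose that $g$ has order at least $q^\delta$ modulo some prime ideal $\fp\mid q$. Then only a proportion $O_{K,\delta,\eta}(q^{-c})$ of the elements of $\xi\langle g\rangle$ can be written as $x/y$, where $x,y\in\OO$ are invertible modulo $q$ and all their conjugates have absolute value at most $q^{1/2-\eta}$.
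\end{theorem}

\section{A formula for $\val_f(w)$}\label{sec:formula}

Since $f$ is unbounded, equidistribution does not apply to it directly. The following proposition removes this difficulty. A related function on a symbolic model is constructed in \cite{Mat26}.

\begin{prop}\label{prop:val}
There is a bounded measurable function $\Phi_f$ on $X$, continuous $\mu_X$-almost everywhere, such that $\val_f(w)=\int\Phi_f\,d\mu_w$ for all $w$. Moreover, $\int\Phi_f\,d\mu_X$ is the constant term of $fE_2$.
\end{prop}

\begin{proof}
By linearity we may assume that $f$ has constant term zero. Put $\Phi_f=f$ where $Y\le2$. Apart from vertical directions, where we put $\Phi_f=0$, a point with $Y>2$ lies on the part above height $2$ of a semicircle, with endpoints $w_1,w_2$ say. Let $\Phi_f$ be the mean of $f$ over this arc. The formula for $\val_f$ and the continuity are clear.

If the radius is at most $3$, this mean is bounded. Otherwise the arc has length $\gg1$, and the integral over it is
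\[\pm\int f(\tau)\Big(\frac1{\tau-w_1}-\frac1{\tau-w_2}\Big)d\tau.\]
Move the path to the line $\mathrm{Im}(\tau)=2$, on which $f$ has a bounded primitive. Integration by parts shows that the integral is $O_f(1)$. So $\Phi_f$ is bounded.

Horizontal translations preserve $\mu_X$ on $\{Y>2\}$, and $f$ has mean zero under them. So this region contributes nothing to $\int\Phi_f\,d\mu_X$. For the rest, write $\tau=\tau_1+i\tau_2$. The form $f(\tau)(E_2(\tau)-\frac3{\pi\tau_2})d\tau$ is invariant, with differential $-\frac3\pi f\tau_2^{-2}d\tau_1\wedge d\tau_2$. Stokes' theorem on the truncated fundamental domain gives the constant term of $fE_2$.
\end{proof}

Thus in Theorems \ref{thm:main} and \ref{thm:criterion} only the equidistribution remains to be proved.

\section{Proof of Theorem \ref{thm:heights}}\label{sec:heights}

We may assume $\eta<1/2$. Let $u$ be the order of $g$ modulo $q$, and let $G=\Z/u\Z$. Let $E\subset G$ be the set of $k$ for which $\xi g^k$ has a representation as in the theorem. For each $k\in E$ fix one, and regard it as a number
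\[r(k)=x(k)/y(k)\in K^\times.\]
If the theorem is false, there is a sequence of instances with $q\to\infty$ and $|E|\ge uq^{-o(1)}$. We work along this sequence, and call a subset of $G$ or $G^2$ \emph{large} if its density is $q^{-o(1)}$. \emph{Bounded} means bounded in terms of $K,\delta,\eta$. Whenever a rational function is evaluated at a point, it is understood that its denominator does not vanish there.

We will show that the numbers $r(k)$ satisfy so many algebraic relations that certain tuples $(r(k+c_0),r(Mk+c_1),r(M^2k+c_2),\dots)$ lie on a hypersurface, however large $M$ is. The determinant method will show that this is impossible.

\subsection{First step: a determinant that vanishes}

\begin{lemma}\label{lem:roth}
There is an even integer $m=m(\eta)$ with the following property. Put $N=\binom m{m/2}$. If $q$ is large and $k_\nu+h_i\in E$ for all $1\le\nu\le N$ and $1\le i\le m$, then
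\begin{equation}\label{eq:det}
\det\Big(\prod_{i\in S}r(k_\nu+h_i)\Big)_{\nu,S}=0,
\end{equation}
where $S$ runs over the subsets of $\{1,\dots,m\}$ of size $m/2$.
\end{lemma}

\begin{proof}
Multiply row $\nu$ by $\prod_iy(k_\nu+h_i)$. The new determinant $\Delta$ lies in $\OO$, and its conjugates are at most $N!\,q^{(1/2-\eta)mN}$ in absolute value.

Let $\OO'\subset K$ be the ring of elements that are integral at all primes dividing $q$. Lift $\xi g^{k_\nu}$ and $g^{h_i}$ to units $\alpha_\nu,\beta_i$ of $\OO'$. Then $r(k_\nu+h_i)=\alpha_\nu\beta_i(1+qz_{\nu i})$ with $z_{\nu i}\in\OO'$. Up to unit factors of rows and columns, the $(\nu,S)$ entry is therefore
\[\sum_{T\subset\{1,\dots,m\}}\Big(\prod_{i\in T}z_{\nu i}\Big)\,q^{|T|}\,\mathbf 1_{T\subset S}.\]
By the Cauchy--Binet formula, $\Delta$ is divisible by $q^v$, where $v$ is the least total size of $N$ distinct sets $T$.

By Hoeffding's inequality, at most $2^me^{-\eta^2m/2}$ sets have size less than $(1-\eta)m/2$. As $N\ge2^m/(m+1)$, we can fix $m$ so that this number is at most $\eta N/2$. Then
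\[v\ge(1-\eta/2)(1-\eta)mN/2\ge(1/2-3\eta/4)mN.\]
Taking norms gives $\Delta=0$ for large $q$.
\end{proof}

\subsection{Second step: translation and doubling}

Call a polynomial \emph{multilinear} if it has degree at most one in each variable.

\begin{lemma}\label{lem:solve}
Let $P\ne0$ be multilinear in $s$ variables. There are at most $s2^s$ pairs $(i,\Psi)$, where $\Psi$ is a rational function of degree at most $s$ in the variables other than the $i$-th, such that every zero $z$ of $P$ satisfies $z_i=\Psi(z)$ for one of the pairs.
\end{lemma}

\begin{proof}
Among the partial derivatives of $P$ that are nonzero polynomials and vanish at $z$, including $P$ itself, choose $Q$ of maximal order. It is not constant, so $\partial_iQ\neq0$ for some $i$. By maximality $\partial_iQ(z)\ne0$. Now solve $Q(z)=0$ for $z_i$.
\end{proof}

\begin{lemma}\label{lem:translate}
Let $h_1,\dots,h_s\in G$ with $s$ bounded. There is a bounded number of rational maps $K^{m-1}\dashrightarrow K^s$ of bounded degree whose images contain all the points $(r(k+h_i))_{i\le s}$ for which $k+h_1,\dots,k+h_s\in E$.
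\end{lemma}

\begin{proof}
This is trivial for $s<m$. If $s\ge m$, then by Lemma \ref{lem:roth} the vectors $(\prod_{i\in S}r(k+h_i))_S$ do not span $K^N$ as $k$ varies. So the first $m$ coordinates satisfy a nonzero multilinear relation that does not depend on $k$. By Lemma \ref{lem:solve}, one coordinate is given by one of boundedly many rational functions of the others. Remove it and use induction on $s$.
\end{proof}

\begin{lemma}\label{lem:double}
Let $b\ge1$ be a bounded integer, $h\in G$, and $A\subset G$ a large set with $2bk+h\in E$ for all $k\in A$. There are a large set $A'\subset A$, boundedly many $h_1,\dots,h_s\in G$, and a rational function $\Psi$ over $K$ of bounded degree such that, for all $k\in A'$,
\[bk+h_1,\dots,bk+h_s\in E\quad\text{and}\quad r(2bk+h)=\Psi\big(r(bk+h_1),\dots,r(bk+h_s)\big).\]
\end{lemma}

\begin{proof}
The set $Z=\{2bk+h:k\in A\}\subset E$ is large, because $G$ is cyclic. Choose $v_1,\dots,v_N$ and $v'_1,\dots,v'_m$ independently and uniformly in $G$. Two applications of H\"older's inequality show that all the sums $v_\nu+v'_i$ lie in $Z$ with probability at least $(|Z|/u)^{Nm}$.

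The determinant \eqref{eq:det} is a multilinear polynomial in $Nm$ variables. It is nonzero, since different terms of its expansion are different monomials. By Lemmas \ref{lem:roth} and \ref{lem:solve} and the pigeonhole principle, with probability $q^{-o(1)}$ all the sums lie in $Z$ and one fixed entry $r(v_\nu+v_i')$ equals one fixed rational function of the other entries. Renumber so that $\nu=i=1$. Fix the variables other than $v_1,v'_1$ so that this event holds for a large set of pairs $(v_1,v_1')$.

Each such pair has its sum in $Z$, so it equals $(bk+e,\,bk+h-e)$ for some $k\in A$ and $e\in G$. For some $e$, the set $A'$ of those $k$ that give such a pair is large. For $k\in A'$, the other entries of the first row and column have the form $r(bk+\text{constant})$, and all remaining entries are constants.
\end{proof}

\subsection{Third step: a zero estimate}

For an integer $M\ge2$ and $c_0,\dots,c_{m-1}\in G$, put
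\[R(k):=\big(r(k+c_0),\,r(Mk+c_1),\dots,r(M^{m-1}k+c_{m-1})\big)\in K^m\]
whenever all the arguments lie in $E$.

\begin{lemma}\label{lem:zero}
There is a power $M$ of $2$, depending only on $K,\delta,m$, with the following property. If the points $R(k)$, $k\in A$, are defined and lie on a hypersurface of degree at most $B$, then $|A|\ll_B uq^{-\delta/2}$.
\end{lemma}

\begin{proof}
By Cramer's rule, we can choose the equation $F$ of the hypersurface to have coefficients in $\OO$ whose conjugates are at most $q^{O_B(1)}$. As in Lemma \ref{lem:solve}, each $R(k)$ is a smooth zero of some partial derivative of $F$. Replace $F$ by a derivative and $A$ by a subset of size $\gg_B|A|$. We may then assume that $F(R(k))=0\ne\partial_iF(R(k))$ on $A$ for a fixed $i$.

Put $\gamma=\delta/(2m[K:\Q])$. For each $k$, only $O_B(1)$ primes in $[q^\gamma,2q^\gamma]$ divide the norm of one of the denominators $y(\cdot)$ in $R(k)$, or the norm of the resulting numerator of $\partial_iF(R(k))$. So for large $q$, after discarding at most half of $A$, we find a prime ideal $\fl$ above this interval at which every $R(k)$ is integral and every $\partial_iF(R(k))$ is a unit. The points $R(k)$ fall into $O(q^{\delta/2})$ classes modulo $\fl$. It suffices to show that each class accounts for $O(uq^{-\delta})$ values of $k$.

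Let $W=M^m$. Evaluate the $W$ monomials of degree less than $M$ in each variable at any $W$ points of one class, and clear denominators. This gives a determinant $\Delta\in\OO$ whose conjugates are at most $W!\,q^{mMW}$.

By the implicit function theorem over the completion $\OO_\fl$, each monomial is given on the class by a power series over $\OO_\fl$ in $m-1$ local parameters, which take values in $\fl\OO_\fl$. Expanding the determinant, we see that $\mathrm{ord}_\fl\Delta$ is at least the least total degree of $W$ distinct monomials in $m-1$ variables. Thus
\[\mathrm{ord}_\fl\Delta\gg_mW^{1+1/(m-1)}=WM^{1+1/(m-1)}.\]
The norm of $\fl$ is at least $q^\gamma$. So $\Delta=0$, provided $M$ is large in terms of $K,\delta,m$ and $q$ is large.

Hence a nonzero polynomial $F_1$, of degree less than $M$ in each variable, vanishes on the class. Scale it so that it is integral at $\fp$ and nonzero modulo $\fp$. Then $g^k$ is a root modulo $\fp$ of
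\[F_1\big(\xi g^{c_0}T,\ \xi g^{c_1}T^M,\dots,\xi g^{c_{m-1}}T^{M^{m-1}}\big).\]
By uniqueness of expansions in base $M$, this is a nonzero polynomial in $T$ of degree less than $W$. Each root comes from at most $uq^{-\delta}$ values of $k$.
\end{proof}

\subsection{Fourth step: the contradiction}

Fix $M$ as in Lemma \ref{lem:zero}. By averaging over $c_0,\dots,c_{m-1}$, we can choose them so that $R(k)$ is defined on a set of density at least $(|E|/u)^m$. This set is large.

Each coordinate of $R(k)$ has the form $r(2^ak+h)$. If $a\ge1$, Lemma \ref{lem:double} expresses it, on a large subset, through boundedly many terms $r(2^{a-1}k+h')$. After boundedly many such replacements, $R(k)$ is given on a large set by one rational map of bounded degree in boundedly many terms $r(k+h)$.

By Lemma \ref{lem:translate}, on a further large subset $A$ the points $R(k)$ lie in the image of one rational map $K^{m-1}\dashrightarrow K^m$ of bounded degree. A count of monomials shows that this image lies on a hypersurface of bounded degree. Lemma \ref{lem:zero} gives $|A|\ll uq^{-\delta/2}$, so $A$ is not large. This contradiction proves Theorem \ref{thm:heights}.\qed

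\section{Proof of Theorem \ref{thm:criterion}}\label{sec:criterion}

From now on $K$ is again real quadratic.

\subsection{First step: intermediate lattices}

Let $\fa=\OO\Lambda_w$. Multiplying $\Lambda_w$ by a totally positive number does not change its orbit. So we may assume that $\fa$ belongs to a fixed finite set of integral ideals.

Since $\Lambda_w$ is not contained in $p\fa$ for any prime $p$, the group $\fa/\Lambda_w$ is cyclic, say of order $n'$. So $\Lambda_w=\Z z_0+n'\fa$ for some $z_0$, and multiplication by $z_0$ is an isomorphism $\OO/n'\OO\to\fa/n'\fa$. The multiplier ring is then $\OO_{n'}$, whence $n'=n$. For $q\mid n$ put
\[\Lambda(q):=\Z z_0+q\fa,\]
and let $x(q)\in X$ be its rescaling. The lattice $\Lambda(q)$ has index $q$ in $\fa$ and multiplier ring $\OO_q$. Thus the orbit of $x(q)$ has length $L(q)$.

\subsection{Second step: the cusp}

\begin{lemma}\label{lem:cusp}
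Assume \textup{(A)} and fix $\eta>0$. Uniformly for $n^*\mid n$, the proportion of $s$ with $Y(a_sx(n^*))>n^\eta$ tends to $0$.
\end{lemma}

\begin{proof}
By (A) there is $\delta>0$ such that $n^*=n_0q$, where $n_0\le n^{\eta/2}$ and $u(p)\ge n^\delta$ for all $p\mid q$. Since $u(p)\le p+1$, the number $q$ has $O(1)$ divisors, and for large $n$ it is prime to $d$ and to $\fa$. In particular $z_0$ is invertible modulo $q$. As $Y(a_sx(n^*))\le n_0Y(a_sx(q))$, we need only consider times with $Y(a_sx(q))>n^{\eta/2}$.

Let $s$ be such a time and $k=\lfloor s/L(1)\rfloor$. There is a nonzero $z=az_0+qv$, with $a\in\Z$ and $v\in\fa$, such that both conjugates of $\ve^{-k}z$ are $O(q^{1/2}n^{-\eta/4})$. Put $e=\gcd(a,q)$, $q_1=q/e$ and $z_1=\ve^{-k}z/e\in\OO$. Both conjugates of $z_1$ are $O(q_1^{1/2}n^{-\eta/4})$. Hence $q_1\gg n^{\eta/2}$, and for large $n$ the conjugates are at most $q_1^{1/2-\eta/5}$. Since $a/e$ is prime to $q_1$, the element $z_1$ is invertible modulo $q_1$, and
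\[z_1/z_1'\equiv(z_0/z_0')\,\ve^{-2k}\pmod{q_1}.\]

Let $\fp\mid p\mid q_1$. If $\ve^{2l}\equiv1\pmod\fp$, then $p$ divides $(\ve^l-\ve^{-l})/\sqrt d$, so $\ve^l\in\OO_p$. Thus $\ve^{-2}$ has order at least $u(p)\ge q_1^\delta$ modulo $\fp$. By Theorem \ref{thm:heights}, the integers $k$ that lead to a given $q_1$ have density $O(q_1^{-c})$. There are only $O(1)$ choices of $q_1$.
\end{proof}

\subsection{Third step: flattening by Hecke operators}

Let $T_p$ average a function on $X$ over the $p+1$ rescaled sublattices of index $p$. It is self-adjoint on $L^2(\mu_X)$ and commutes with $\SL(2,\R)$. On functions of mean zero its norm is at most $2p^{-1/2+7/64}$, by the bounds of Deligne and Kim--Sarnak \cite{Kim03}; see also \cite{COU01}.

Fix $k$ and take $p_1,\dots,p_k\in(y,y^2]$ as in (B). Put $n_i=n/(p_1\cdots p_i)$ for $0\le i\le k$. Since $u$ is a least common multiple of local orders, the ratio $u(n)/u(n/p)$ cannot decrease when prime factors other than $p$ are removed from $n$. Hence
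\[h_i:=u(n_{i-1})/u(n_i)\ge p_i^{0.61}.\]
Given $\tau>0$, let $J=\{s:Y(a_sx(n_k))\le e^{\tau/2}\}$. This set is periodic with period $L(n_k)$, which divides every $L(n_i)$. Define measures of mass at most $1$ by
\[\nu_i(\psi):=\frac1{L(n_i)}\int_0^{L(n_i)}\mathbf 1_J(s)\,\psi(a_sx(n_i))\,ds.\]
Fix $\rho>0$, and let $B$ be the ball of radius $\rho e^{-\tau}$ about the identity in $\SL(2,\R)$. Let $F_i$ be the density, with respect to $\mu_X$, of the average of the translates of $\nu_i$ by $B$.

\begin{lemma}\label{lem:flatten}
For large $\tau$ we have $\|F_0\|_2\ll_{k,\rho}y^{0.78}+y^{-k/1600}e^{3\tau/2}$.
\end{lemma}

\begin{proof}
The $h_i$ lattices $a_{s+lL(n_i)}x(n_{i-1})$ with $0\le l<h_i$ are distinct, and each is a rescaled sublattice of index $p_i$ in $a_sx(n_i)$. Therefore
\[\nu_{i-1}(\psi)\le\frac{p_i+1}{h_i}\,\nu_i(T_{p_i}\psi)\qquad(\psi\ge0).\]
It follows that $0\le F_{i-1}\le2p_i^{0.39}\,T_{p_i}F_i$. Since $25/64-0.39=1/1600$, we get
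\[\|F_{i-1}\|_2\le2p_i^{0.39}\big(1+2p_i^{-25/64}\|F_i\|_2\big)\le2y^{0.78}+4y^{-1/1600}\|F_i\|_2 .\]
On the support of $\nu_k$ the injectivity radius is $\gg e^{-\tau/2}$, which is larger than the radius of $B$. So $F_k\ll_\rho e^{3\tau}$, and $\|F_k\|_2\ll_\rho e^{3\tau/2}$. Now iterate.
\end{proof}

\subsection{Fourth step: equidistribution}

Fix a real function $\varphi\in C_c(X)$ and $\beta>0$, and put
\[\mathcal E_\tau(\beta):=\Big\{x\in X:\frac1\tau\int_0^\tau\varphi(a_sx)\,ds>\mu_X(\varphi)+\beta\Big\}.\]
The following large deviation bound is proved in the appendix.

\begin{lemma}\label{lem:ld}
There is $c_1=c_1(\varphi,\beta)>0$ such that $\mu_X(\mathcal E_\tau(\beta))\le e^{-c_1\tau}$ for large $\tau$.
\end{lemma}

Apply the third step with $k=\lceil4800/c_1\rceil$ and $\tau=(2/c_1)\log y$. By uniform continuity of $\varphi$, we can fix $\rho$ so that $B\,\mathcal E_\tau(2\beta)\subset\mathcal E_\tau(\beta)$ for all $\tau$. Lemma \ref{lem:flatten} gives $\|F_0\|_2\ll y^{0.78}$. By the Cauchy--Schwarz inequality,
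\[\nu_0(\mathcal E_\tau(2\beta))\le\int_{\mathcal E_\tau(\beta)}F_0\,d\mu_X\ll y^{0.78}e^{-c_1\tau/2}=y^{-0.22}.\]
Since $e^{\tau/2}\ge n^{\sigma/c_1}$, Lemma \ref{lem:cusp} shows that the positive measure $\mu_w-\nu_0$ has mass $o(1)$. Hence $\mu_w(\mathcal E_\tau(2\beta))\to0$. As $\mu_w$ is invariant under the flow,
\[\mu_w(\varphi)\le\mu_X(\varphi)+2\beta+o(1).\]
Let $\beta\to0$, and apply the same argument to $-\varphi$. This gives $\mu_w\to\mu_X$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Choose $n$ uniformly at random in $\F_x$. In both families $n\asymp x$, and
\begin{equation}\label{eq:level}
\mathbb P(a\mid n)=\varrho(a)/a+O(\varrho(a)x^{-1/2}).
\end{equation}
Here $\varrho$ is multiplicative, $\varrho(p^e)\le2$, and $\varrho(p)\ge1$ for $p\equiv1\pmod4$.

Call a prime $p\equiv1\pmod{4d}$ \emph{good} if $u(p)$ has a prime factor $\ell(p)>p^{0.61}$. We need two further lemmas, both proved in the appendix.

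\begin{lemma}\label{lem:good}
For large $y$, the sum of $1/p$ over the good primes in $(y,y^2]$ is $\gg1$.
\end{lemma}

\begin{lemma}\label{lem:private}
There is $\kappa\in(0,1/4)$ such that, for all primes $\ell<p\le x^\kappa$, the probability that $pa\mid n$ for some integer $a>1$ with $a\equiv0,\pm1\pmod\ell$ is at most $x^{o(1)}/(p\ell)+O(x^{-2\kappa})$.
\end{lemma}

\subsection{First step: condition (A)}

Let $0<\gamma<1/4$. By \eqref{eq:level}, the probability that $p^e\mid n$ for some $p\le x^\gamma$ and some $p^e>x^{1/4}$ is $O(x^{\gamma-1/4})$. Outside this event, the logarithm of the part of $n$ made up of primes $p\le x^\gamma$ has mean $O(\gamma\log x)$. So this part exceeds $n^\eta$ with probability $O(\gamma/\eta)+o(1)$.

By \eqref{eq:smallorder}, the probability that $n$ has a prime factor $p>x^\gamma$ with $u(p)\le x^{\gamma/3}$ is $O(x^{2\gamma/3-\gamma})$. Thus the inequality in (A) holds with $\delta=\gamma/4$, except with probability $O(\gamma/\eta)+o(1)$.

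\subsection{Second step: condition (B)}

Given $k$ and a large integer $V$, put $\sigma=\kappa/(k2^{V+1})$ and $y_v=x^{\sigma2^v}$ for $0\le v<V$. Let $Z_v$ count the $k$-element sets of good primes in $(y_v,y_v^2]$ that divide $n$, and put $Z=\sum_vZ_v$.

The first two moments of $Z$ involve only moduli up to $x^\kappa$. By \eqref{eq:level} they agree, up to $o(1)$, with those in the model where the events $p\mid n$ are independent with probabilities $\varrho(p)/p$. In that model the $Z_v$ are independent. They have variance $O_k(1)$, and mean $\gg_k1$ by Lemma \ref{lem:good}. Chebyshev's inequality gives $\mathbb P(Z=0)\le O_k(1/V)+o(1)$.

Let $p\in(x^\sigma,x^\kappa]$ be a good prime dividing $n$. If $\ell(p)\mid u(n/p)$, then $n/p$ has a prime factor congruent to $0$ or $\pm1$ modulo $\ell(p)$. By Lemma \ref{lem:private}, the probability that this happens for some such $p$ is at most $x^{-0.61\sigma+o(1)}+O(x^{-\kappa})$. Otherwise $u(n)\ge\ell(p)u(n/p)$ for all these $p$. Thus $n$ has $k$ primes as in (B), with $y\ge n^{\sigma/2}$, except with probability $O_k(1/V)+o(1)$.

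\subsection{Third step: conclusion}

Metrize weak convergence of probability measures on $X$. Let $\Delta(n)$ be the largest distance from $\mu_X$ to a measure $\mu_w$ of conductor $n$. It suffices to show that $\Delta(n)\to0$ in probability.

Suppose that $\mathbb P(\Delta(n)>\beta)>\beta$ for arbitrarily large $x$. For each $k\ge1$, the two steps above give $\delta_k,\sigma_k>0$ such that, for large $x$, the requirements in (A) with $\eta=1/k$ and in (B) with $k$ primes fail with total probability less than $2^{-k}\beta$. So for every $k_0$ there is an arbitrarily large $n$ with $\Delta(n)>\beta$ that meets these requirements for all $k\le k_0$. Letting $k_0\to\infty$ gives a sequence that satisfies (A) and (B), contrary to Theorem \ref{thm:criterion}.\qed

\section*{Appendix: Proofs of technical lemmas}

\subsection*{A.1.~Proof of Lemma \ref{lem:ld}}

Put $\psi=\varphi-\mu_X(\varphi)$. We may assume $|\psi|\le1$. Let $v_r=\left(\begin{smallmatrix}1&0\\ r&1\end{smallmatrix}\right)$, so that $a_Tv_r=v_{re^T}a_T$. The function $\lambda=\log Y$ satisfies $\lambda\ge-1$. It changes by at most $|r|$ under $v_r$, and by at most $T$ under $a_T$. We use two standard facts:
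\begin{enumerate}
\item[$(i)$] $\int_0^1\psi(a_Tv_rx)\,dr\to0$ as $T\to\infty$, uniformly for $x$ in compact sets \cite{KM96}.
\item[$(ii)$] Let $0<\omega\le1/2$, and suppose that $\sup_{0\le r\le1}|a_Tv_rz|\ge\omega$ for every nonzero $z\in x$. Then the set of $r\in[0,1]$ for which $a_Tv_rx$ has a nonzero vector shorter than $\zeta$ has measure $O(\zeta/\omega)$ \cite{KM98}.
\end{enumerate}
In $(ii)$ we may take $\omega=\min(\frac12,\frac13e^{T/2}Y(x)^{-1/2})$. This gives, with an absolute constant $C>0$,
\[\int_0^1\lambda(a_Tv_rx)\,dr\le\max(\lambda(x)-T,0)+C.\]

Put $\iota=\beta/(C+2)$, and consider the bounded function $Z(x)=\psi(a_Tx)+\iota(\lambda(a_Tx)-\lambda(x))$. Then
\[\int_0^1Z(v_rx)\,dr\le\int_0^1\psi(a_Tv_rx)\,dr+\iota\big(C+1-\min(T,\lambda(x))\big).\]
For large $T$ this is at most $2\beta$ for every $x$. Indeed, use $|\psi|\le1$ if $\lambda(x)\ge1/\iota$, and use $(i)$ otherwise. Fix such a $T$ for which $b=e^T$ is an integer and $|Z(v_rx)-Z(x)|\le\beta$ whenever $|r|\le b^{-2}$.

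Fix $x$ and let $r$ be uniform in $[0,1)$. Put $Z_i=Z(a_{iT}v_rx)$, and let $\mathbb E_i$ be conditional expectation given the first $i$ digits of $r$ in base $b$. Then $\mathbb E_iZ_i\le2\beta$ and $|Z_i-\mathbb E_{i+2}Z_i|\le\beta$. Apply Azuma's inequality to $\mathbb E_{i+2}Z_i-\mathbb E_iZ_i$, separately for even and odd $i$. It shows that $\sum_{i<l}Z_i\le4\beta l$, except with probability exponentially small in $l$, uniformly in $x$.

Now integrate over $x$. The terms involving $\lambda$ telescope, and $\mu_X(\lambda>t)\ll e^{-t}$. So $\sum_{i=1}^l\psi(a_{iT}x)\le5\beta l$ outside a set of exponentially small measure. By Markov's inequality, outside another such set the same bound holds at $a_sx$ for all but a proportion $\beta$ of $s\in[0,T]$. Integrating over $s$ proves the lemma with $7\beta$ in place of $\beta$.\qed

\subsection*{A.2.~Proof of Lemma \ref{lem:good}}

We follow Motohashi \cite{Mot70}. Let $\mathcal P$ be the set of primes $p\le z$ with $p\equiv1\pmod{4d}$, and put $z^*=z/\phi(4d)$. Then
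\[\sum_{\ell^e}\log\ell\cdot\#\{p\in\mathcal P:\ell^e\mid p-1\}=\sum_{p\in\mathcal P}\log(p-1)\sim z^*.\]
The terms with $e\ge2$ or $\ell\mid4d$ contribute $o(z)$, by the Brun--Titchmarsh inequality for $\ell^e\le\sqrt z$ and the trivial bound beyond. For a suitable $C$, the Bombieri--Vinogradov theorem shows that the primes $\ell\le\sqrt z(\log z)^{-C}$ contribute $(\frac12+o(1))z^*$. By Brun--Titchmarsh, the other primes $\ell\le z^{0.61}$ contribute at most
\[\Big(2\int_{0.5}^{0.61}\frac{dv}{1-v}+o(1)\Big)z^*=\Big(2\log\frac{50}{39}+o(1)\Big)z^*<0.498\,z^*.\]
So there are $\gg z/\log z$ primes $p\in\mathcal P$ for which $p-1$ has a prime factor $\ell>z^{0.61}$. Such a prime splits in $K$, so $u(p)\mid p-1$. If $\ell\nmid u(p)$, then $u(p)<z^{0.39}$, and by \eqref{eq:smallorder} this happens for $O(z^{0.78})$ primes. Partial summation gives the lemma.\qed

\subsection*{A.3.~Proof of Lemma \ref{lem:private}}

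We count factorizations $n=pab$ with $a>1$ and $a\equiv0,\pm1\pmod\ell$.

In the first family, either $a\le\sqrt x$ or $b\le2\sqrt x$. Fix the variable that is so bounded and count the other. This gives $O(x^\theta\log x/(p\ell)+\sqrt x)$ factorizations, which suffices if $2\kappa\le\theta-1/2$.

In the second family put $N=\sqrt x$. For fixed $a$, the variable $t$ lies in $x^{o(1)}$ classes modulo $pa$. For fixed $b$, it lies in $x^{o(1)}$ classes modulo $pb\ell$, since $t^2+1\equiv0,\pm pb$ to this modulus. Thus the factorizations with $\min(a,b)\le N^{0.9}$ number at most $N^{1+o(1)}/(p\ell)+N^{0.9+o(1)}$.

For the others, note that $\left(\begin{smallmatrix}a&t\\ t&pb\end{smallmatrix}\right)$ is positive definite of determinant $1$. So it equals $\gamma^{\top}\gamma$ for some $\gamma\in\SL(2,\Z)$. The shorter column of $\gamma$ has length in a dyadic range $[A,2A]$ with $N^{0.45}\le A\ll N^{1/2}$. Subtracting one of $O(N/A^2)$ multiples of it from the other column gives a matrix of norm $O(A)$. For a fixed multiple, the conditions modulo $\ell$ and $p$ on the diagonal entries of $\gamma^\top\gamma$ confine this matrix to a proportion $O(1/(p\ell))$ of $\SL(2,\Z/p\ell\Z)$.

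By Selberg's spectral gap there is an absolute $c>0$ such that each class modulo $q$ contains $O(A^2/|\SL(2,\Z/q\Z)|+A^{2-c})$ elements of $\SL(2,\Z)$ of norm at most $A$, uniformly in $q$; see \cite{NS10}. So each of the $O(\log x)$ dyadic ranges contributes
\[O\big(N/(p\ell)+(p\ell)^3N^{1-0.45c}\big).\]
This suffices when $\kappa$ is small.\qed

\end{document}
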